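\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Undamped charge and spin density wave fluctuations in strongly correlated metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamics of a density wave order parameter in a heavy metal near the Mott transition, in the limit of large dimensionality. Sachdev and Georges argued, from numerical data and a scaling hypothesis, that such a metal displays the exponent $z\nu=1/2$ above the quasiparticle bandwidth $\Gamma$, and conjectured that this is general. We analyze the full mean-field equations for an arbitrary local interaction. If the spectral weight $w$ inside the Mott gap is small, and the nearby insulator has a local moment and is linearly stable, we prove that the spectra of the fermions and of every local order parameter decay inside the gap as $e^{-c|\Omega|/\Gamma}$, with $\Gamma=tw$. The separation of energy scales assumed in the scaling theory thus follows from the equations. For a narrow quasiparticle band we obtain the $z\nu=1/2$ regime with error bounds, and express its coefficient exactly through the single particle spectrum and constants of the insulator. The collective mode in this regime has an exponentially small width, rather than one of order $\Gamma$.
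\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Much of the physics of a metal near a density wave transition is controlled by the frequency dependence of the order parameter propagator. When the ordering wavevector connects points on the Fermi surface, the inverse susceptibility at that wavevector is usually written as~\cite{hertz,scs}
\begin{equation}
\chi^{-1}(i\omega)=r+\gamma|\omega|+\omega^2/K ,
\label{hertzform}
\end{equation}
where $\omega$ is a Matsubara frequency and $r$ is the distance from the transition. The characteristic energy varies as $r^{z\nu}$. We have $z\nu=1$ when the damping term dominates, and $z\nu=1/2$ above the energy $\gamma K$.

Sachdev and Georges~\cite{sg} asked when this crossover energy can be small. In an infinite dimensional model of Ising spins and fermions near a Mott transition, they found it to be of the order of the width $\Gamma$ of the quasiparticle band. They concluded that $z\nu=1/2$ for $\Gamma<\omega<\sqrt{\Gamma\Lambda}$, where $\Lambda$ is a scale of the Hubbard bands, and that (\ref{hertzform}) describes this whole range. They also conjectured that a narrow band together with well-formed Hubbard bands produces such a regime in general. Their argument rested on exact diagonalization, a fitted scaling function, and the critical theory of Moeller {\em et al.}~\cite{moeller}.

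That critical theory begins by {\em assuming} that the spectral weight $w$ inside the Mott gap lies at energies of order $tw$, where $t$ is the hopping. The assumption was subsequently challenged~\cite{kehrein} and defended~\cite{kotliar}. It is now well supported by numerical work~\cite{bulla,karski}, and the local susceptibilities have also been computed at high resolution~\cite{raas}. However, we know of no derivation of it, and of no bound on the absorption between the quasiparticle band and the Hubbard bands. Weakly damped order parameters have been found in two dimensional spin-fermion models~\cite{schlief,grossman}, by mechanisms which do not involve a Mott insulator.

In this paper we obtain the intermediate energy regime directly from the mean-field equations, at finite $w$. We need the nearby insulator to have a local moment and a gap, and to be stable against the addition of a weak level inside the gap. These are conditions (A) and (B) of Section~\ref{insulator}. Let $\Gamma=tw$, and let $\Lambda$ be a fixed energy inside the gap. For small $w$ our results are as follows.

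(i) The single particle spectrum $\rho$, and the spectrum $D$ of any local order parameter $O$, obey
\begin{equation}
\int_{-\Lambda}^{\Lambda}d\Omega\,e^{c|\Omega|/\Gamma}\rho(\Omega)\le Cw ,\qquad
\int_0^{\Lambda}d\Omega\,e^{c\Omega/\Gamma}D(\Omega)\le C\|O\|^2 ,
\label{main}
\end{equation}
with positive constants $c$, $C$ independent of $w$. This holds for any local interaction, number of flavors and filling.

(ii) Suppose also that the weight $w$ concentrates near $\Omega=0$, at any rate however slow [condition (C)]. In the model of Ref.~\cite{sg} and in the half-filled Hubbard model, the coefficient $K$ is then bounded above and below by multiples of $\Gamma$, and we determine it exactly as $w\to0$. For the Hubbard model $K=\frac83m^2E_{qp}$, where $m$ is the moment of the insulator and $-E_{qp}$ is the kinetic energy of the quasiparticle band. At the ordering transition,
\begin{equation}
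\chi^{-1}(i\omega)=\frac{\omega^2}{K}\left[1+O\!\left(\frac{\Gamma^2}{\omega^2}\right)+O\!\left(\frac{\omega^2}{\Gamma\Lambda}\right)\right],
\qquad \Gamma\ll\omega\ll\sqrt{\Gamma\Lambda}.
\label{window}
\end{equation}

(iii) For $\Gamma\ll r\ll\Lambda$ there is a collective mode at $\Omega_r\simeq\sqrt{Kr}$. It cannot be distinguished from an undamped pole at any resolution coarser than $\Omega_re^{-c\Omega_r/\Gamma}$. In contrast, (\ref{hertzform}) would give it a width $\gamma K\sim\Gamma$.

We stress that these are statements about every solution which satisfies the conditions. The existence of metallic solutions with $w\to0$ next to a gapped insulator is taken from numerical work~\cite{sg,moeller,bulla,karski}, and is not proved here.

Our method is to weight states exponentially by their energy, in the spirit of Combes and Thomas~\cite{ct} and of later many-body estimates~\cite{akl}. A direct estimate of that kind gives decay on the scale of the coupling to the quasiparticle band, which is $t\sqrt w$ and lies at the top of the window in (\ref{window}). We reach the scale $tw$ by combining the weights with a Schrieffer-Wolff elimination~\cite{sw}, and then use self-consistency to close the estimate.

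Section~\ref{model} defines the model, Section~\ref{spectra} contains the derivations, and Section~\ref{conc} summarizes the results and their limits.

\section{The Model}
\label{model}

The Hamiltonian of Ref.~\cite{sg}, at half-filling on a fully connected cluster of $Z\to\infty$ sites, is
\begin{align}
H_{\rm lat}={}&-g\sum_i\tau_{xi}-\frac JZ\sum_{i>j}\tau_{zi}\tau_{zj}
-\lambda\sum_i\tau_{zi}(c_{1i}^\dagger c_{2i}+c_{2i}^\dagger c_{1i})\nonumber\\
&-\frac1{\sqrt Z}\sum_{ij}(t_{1ij}c_{1i}^\dagger c_{1j}+t_{2ij}c_{2i}^\dagger c_{2j}).
\end{align}
The order parameter is $O=\tau_z$. We take $t_{1ij}$ and $t_{2ij}$ to be independent, with zero mean and variance $t^2$. Introduce $c_{a,b}=(c_1\pm c_2)/\sqrt2$. The phase without order is then described by the impurity model~\cite{sg,rmp}
\begin{equation}
H=H_{\rm site}+\sum_{k\alpha}\left[\epsilon_kf_{k\alpha}^\dagger f_{k\alpha}+V_k(c_\alpha^\dagger f_{k\alpha}+f_{k\alpha}^\dagger c_\alpha)\right],
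\end{equation}
with $H_{\rm site}=-g\tau_x-\lambda\tau_z(c_a^\dagger c_a-c_b^\dagger c_b)$, and by the condition
\begin{equation}
\sum_kV_k^2\,\delta(\Omega-\epsilon_k)=t^2\rho(\Omega).
\label{selfcon}
\end{equation}
Here $\rho$ is the zero temperature spectral function of $c_\alpha$, averaged over $\alpha$ and normalized to unity. These local equations are the same as for the choice $t_{1ij}=t_{2ij}$ made in Ref.~\cite{sg}.

Unless we say otherwise, $H_{\rm site}$ may be any Hamiltonian on a finite dimensional space which conserves the number of fermions. It includes the chemical potential, and there are $N$ flavors $\alpha$ with a common bath. The order parameter may be any Hermitian operator on the site.

Let $\Psi$ be the ground state of $H$ and $e_0$ its energy. The spectrum and local susceptibility of $O$ are
\begin{equation}
D(\epsilon)=\langle\Psi|O\,\delta(\epsilon-H+e_0)\,O|\Psi\rangle,\qquad
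\chi_{\rm loc}(\Omega)=\int_0^\infty d\epsilon\,\frac{2\epsilon D(\epsilon)}{\epsilon^2-\Omega^2}.
\end{equation}
The advantage of independent hoppings is that the uniform susceptibility of $H_{\rm lat}$ follows exactly from $\chi_{\rm loc}$. The bath has no component which mixes species 1 and 2, because $t_{1ij}t_{2ij}$ averages to zero. Its diagonal components are even under the $Z_2$ symmetry, so they do not respond linearly to a field on $\tau_z$. Only the Weiss field $J\langle\tau_z\rangle$ remains, and
\begin{equation}
\chi^{-1}(\Omega)=\chi_{\rm loc}^{-1}(\Omega)-J .
\label{weiss}
\end{equation}
Ref.~\cite{sg} proposed a relation of this form with $J$ replaced by $J-X$, where $X\sim\Lambda$ is due to superexchange. We cover the corresponding range of $r$ by allowing $J<0$.

We now set $t=1$. Choose an energy $E_c$ inside the Mott gap, and define
\begin{equation}
w=\int_{|\Omega|<E_c}d\Omega\,\rho(\Omega),
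\end{equation}
so that $\Gamma=w$. Write $H=H_0+V$ with $H_0=H_I+H_L$. The insulating part $H_I$ contains the site and all bath levels with $|\epsilon_k|\ge E_c$. The remaining levels, indicated by a primed sum, give
\begin{equation}
H_L={\sum_{k\alpha}}'|\epsilon_k|\,b_{k\alpha}^\dagger b_{k\alpha},\qquad
V=\sum_\alpha(c_\alpha^\dagger f_\alpha+f_\alpha^\dagger c_\alpha),\qquad
f_\alpha={\sum_k}'V_kf_{k\alpha}.
\end{equation}
Here $b_{k\alpha}=f_{k\alpha}$ for $\epsilon_k>0$ and $b_{k\alpha}=f_{k\alpha}^\dagger$ for $\epsilon_k<0$. Note that $\{f_\alpha,f_\beta^\dagger\}=w\delta_{\alpha\beta}$.

As usual, we regard a solution as a limit of finite baths. The two parts of the bath are discretized separately, preserving any symmetries, and the spectra are weak limits. All our estimates are uniform in the number of levels, and (\ref{selfcon}) is imposed only after the limit has been taken.

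One general property will be useful. Causality of the self-energy and (\ref{selfcon}) give ${\rm Im}\,G^{-1}\ge-{\rm Im}\,G$ for the local Green's function in the upper half plane. Hence $|G|\le1$ and $\rho\le1/\pi$. A band of weight $w$ therefore has a width of at least $\pi w$.

\section{Spectra of the Model}
\label{spectra}

We first consider $H_I$ alone, in subsection~\ref{insulator}. The local spectra of the metal are obtained in subsection~\ref{Jzero}, and the exchange $J$ is restored in subsection~\ref{Jnonzero}.

\subsection{Insulating limit, $V=0$}
\label{insulator}

Shift the ground state energy of $H_I$ to zero, let $P$ project on its ground states, and let $Q=1-P$. The Green's function of the insulator, regarded as an operator on these states, is
\begin{equation}
\cG_{\beta\alpha}(\epsilon)=P\left[c_\beta(\epsilon-H_I)^{-1}c_\alpha^\dagger+c_\alpha^\dagger(\epsilon+H_I)^{-1}c_\beta\right]P .
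\end{equation}
It obeys $\cG_{\beta\alpha}^\dagger=\cG_{\alpha\beta}$. We define
\begin{equation}
a(\epsilon)=\frac1N\Big\|\sum_{\alpha\beta}\cG_{\alpha\beta}(\epsilon)\cG_{\beta\alpha}(\epsilon)\Big\| .
\end{equation}
Physically, a weak bath level at energy $\epsilon$ returns to $\rho$ with its weight multiplied by at most $a(\epsilon)$. Such mid-gap levels were analyzed in Ref.~\cite{fkm}.

We consider solutions with $w\to0$ which satisfy the following conditions, with fixed constants $0<2\Lambda<E_g\le E_c$ and $a<1$:\\
(A) Local moment: the ground states of $H_I$ have a definite number of fermions, and all other states have energy at least $E_g$.\\
(B) Stability: $a(\epsilon)\le a$ for $|\epsilon|\le2\Lambda$.\\
(C) Narrow band: $\int_{|\Omega|<E_c}d\Omega\,\Omega^2\rho(\Omega)=o(w)$.\\
Conditions (A) and (B) are understood to hold for the finite baths. Condition (C) is not needed for (\ref{main}). Below, $c$ and $C$ denote positive constants independent of $w$ and of the discretization, whose values may change from line to line.

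For $H_{\rm lat}$, and for the half-filled Hubbard model with $O=n_\uparrow-n_\downarrow$, the ground states of $H_I$ are a doublet with $N_a-N_b=\pm1$. Let $\Sigma^\ell$ be Pauli matrices on the doublet and $\sigma^\ell$ those on the flavor index. The conservation of $N_a$ and $N_b$, their interchange symmetry, and particle-hole symmetry leave
\begin{equation}
\cG(0)=j_z\Sigma^z\sigma^z+j_\perp(\Sigma^x\sigma^x+\Sigma^y\sigma^y),\qquad POP=m\Sigma^z ,
\label{doublet}
\end{equation}
and so $a_0\equiv a(0)=j_z^2+2j_\perp^2$. We choose phases such that $j_\perp\ge0$, and take the moment $m$ to be bounded away from zero.

Two estimates indicate the size of $a_0$. In the atomic limit of $H_{\rm lat}$,
\[
j_z=\frac{\lambda^2+2g^2}{\lambda^2\sqrt{\lambda^2+g^2}},\qquad j_\perp=\frac{2g}{\lambda^2},
\]
which gives $a_0\approx0.3$ at the transition $\lambda=2.5$, $g\approx0.7$ of Ref.~\cite{sg}. For the Hubbard model, the values $j_z=j_\perp\approx(2/U)(1+7/U^2)$ and $U\approx6.1$ of Ref.~\cite{moeller} give $a_0\approx0.46$. We will see that in the latter model (B) is also necessary for the band to have a width of order $\Gamma$.

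\subsection{$J=0$}
\label{Jzero}

\subsubsection{Exponential weights}

Let $P_<$ project on the states with $H-e_0\le E$, where $E=\Lambda+E_g/2$, and put $\delta=E_g-E>0$. By (A) we have $PVP=0$, and hence $e_0\le0$. Any operator with $R=P_<RQ$ obeys
\begin{equation}
\|R\|\le\delta^{-1}\|HR-RH_0\| .
\label{sylvester}
\end{equation}
This follows from the standard solution~\cite{bhatia} $R=-\int_0^\infty du\,e^{uH}(HR-RH_0)e^{-uH_0}$.

Choose a smooth function $h$ of compact support, such that $h(\epsilon)=\epsilon$ on $[0,\Lambda]$, $h(\epsilon)=0$ for $\epsilon\ge2\Lambda$, and $h(\epsilon)/\epsilon$ is non-increasing for $\epsilon>0$. Then $h$ is subadditive on the positive axis, and
\begin{equation}
H_h={\sum_{k\alpha}}'h(|\epsilon_k|)\,b_{k\alpha}^\dagger b_{k\alpha}
\qquad\mbox{obeys}\qquad h(H_L)\le H_h\le H_L .
\end{equation}
For $\kappa\ge0$ define
\begin{equation}
\Psi_\kappa=e^{\kappa H_h}\Psi,\qquad
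\Phi_\kappa=P_<\,e^{\kappa h(H-e_0)}e^{-\kappa H_h},\qquad
V_\kappa=e^{\kappa H_h}Ve^{-\kappa H_h}.
\end{equation}
These satisfy
\begin{equation}
(H_0+V_\kappa)\Psi_\kappa=e_0\Psi_\kappa,\qquad H\Phi_\kappa=\Phi_\kappa(H_0+V_\kappa).
\label{intertwine}
\end{equation}
They are useful because any operator $O$ built from the degrees of freedom of $H_I$ commutes with $H_h$, so that
\begin{equation}
P_<\,e^{\kappa h(H-e_0)}O\Psi=\Phi_\kappa O\Psi_\kappa .
\label{factor}
\end{equation}

In $V_\kappa$, each $b^\dagger_{k\alpha}$ is multiplied by $\theta_k=e^{\kappa h(|\epsilon_k|)}$ and each $b_{k\alpha}$ by $1/\theta_k$. Thus $PV_\kappa P=0$ and $\|V_\kappa\|\le2Nx$, where
\begin{equation}
x^2=wM(\kappa)={\sum_k}'V_k^2\theta_k^2 .
\end{equation}
The function $M$ is non-decreasing, with $M(0)=1$. We claim that if $x$ and $\kappa x^2$ are smaller than a fixed constant, then
\begin{equation}
\|\Psi_\kappa\|,\ \|\Phi_\kappa P\|\le e^{C\kappa x^2};\qquad
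\|Q\Psi_\kappa\|,\ \|\Phi_\kappa Q\|\le Cx;\qquad
\langle\Psi_\kappa|H_L|\Psi_\kappa\rangle\le Cx^2 .
\label{lemma}
\end{equation}

Consider $\Psi_\kappa$ first. The $Q$ component of (\ref{intertwine}) gives $\|Q\Psi_\kappa\|\le Cx\|\Psi_\kappa\|$. Since $PV_\kappa P=0$,
\begin{equation}
\langle\Psi_\kappa|H_0-e_0|\Psi_\kappa\rangle=-\langle\Psi_\kappa|V_\kappa|\Psi_\kappa\rangle\le Cx^2\|\Psi_\kappa\|^2 .
\end{equation}
Both $H_0$ and $-e_0$ are non-negative, so each obeys this bound separately. In particular $|e_0|\le Cw$. Also
\[
\frac{d}{d\kappa}\|\Psi_\kappa\|^2=2\langle\Psi_\kappa|H_h|\Psi_\kappa\rangle\le Cx^2\|\Psi_\kappa\|^2 ,
\]
and integration gives the three statements about $\Psi_\kappa$.

For $\Phi_\kappa$, apply (\ref{sylvester}) to $R=\Phi_\kappa Q$, for which $HR-RH_0=\Phi_\kappa V_\kappa Q$. This gives $\|\Phi_\kappa Q\|\le Cx\|\Phi_\kappa\|$, and so $\|\Phi_\kappa\|\le2\|\Phi_\kappa P\|$ for small $x$. Now let $T_\kappa=\Phi_\kappa P$. By (\ref{intertwine}),
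\begin{equation}
(H-e_0)T_\kappa-T_\kappa H_L=\Phi_\kappa QV_\kappa P-e_0T_\kappa ,
\end{equation}
which has norm at most $Cx^2\|T_\kappa\|$. Writing $h(\epsilon)=\int du\,\hat h(u)e^{iu\epsilon}$, we have for Hermitian $A$ and $A'$
\[
\|h(A)T-Th(A')\|\le\|AT-TA'\|\int du\,|u\hat h(u)| .
\]
Hence $\|h(H-e_0)T_\kappa-T_\kappa h(H_L)\|\le Cx^2\|T_\kappa\|$. Finally,
\begin{equation}
\frac{dT_\kappa}{d\kappa}=\left[h(H-e_0)T_\kappa-T_\kappa h(H_L)\right]-T_\kappa\left[H_h-h(H_L)\right].
\end{equation}
The last bracket is a non-negative operator independent of $\kappa$, and so generates a contraction. It follows that $\|T_\kappa\|\le1+Cx^2\int_0^\kappa d\kappa'\,\|T_{\kappa'}\|$, and Gronwall's inequality completes the proof of (\ref{lemma}).

\subsubsection{Self-consistency}

We next bound $M(\kappa)$. By (\ref{selfcon}) it is an exponential moment of $\rho$, which can itself be computed from (\ref{factor}) with $O=c_\alpha^\dagger$ and $O=c_\alpha$. The aim is to show that levels far above $w$ are reproduced with a factor $a<1$.

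Fix a number $L\ge1$, and suppose that $\kappa Lw\le1$. Call a level {\em fast} if $Lw<|\epsilon_k|\le2\Lambda$. All other levels have $\theta_k\le e$. Write $V_\kappa=Y+Y'$, where $Y=\sum_kY_k$ collects the terms which contain $b^\dagger_{k\alpha}$ for a fast level. Then $[H_L,Y_k]=|\epsilon_k|Y_k$, and $\|Y'\|\le C\sqrt w$ with $C$ independent of $L$. Define
\begin{equation}
X_1=\sum_k(H_I+|\epsilon_k|)^{-1}QY_kP,\qquad
X_2=\sum_kPY_kQ\,(H_I-|\epsilon_k|)^{-1},
\end{equation}
so that $[H_0,X_1]=QYP$ and $[X_2,H_0]=PYQ$. Writing the resolvents as Laplace integrals, and using $2\Lambda<E_g$, we find $\|X_1\|,\|X_2\|\le Cx$.

From (\ref{intertwine}),
\begin{equation}
(H_0-e_0)(Q+X_1)\Psi_\kappa=-\left(QY'P+QV_\kappa Q+X_1V_\kappa Q\right)\Psi_\kappa ,
\end{equation}
while for $R=\Phi_\kappa(Q+X_2)$,
\begin{equation}
HR-RH_0=\Phi_\kappa\left(PY'Q+QV_\kappa Q+QV_\kappa X_2\right).
\end{equation}
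Both right hand sides are $O(\sqrt w+x^2)$, by (\ref{lemma}). Up to errors of this size we therefore have $Q\Psi_\kappa=-X_1\Psi_\kappa$ and $\Phi_\kappa Q=-\Phi_\kappa X_2$.

Now $Pc_\alpha^\dagger P=0$, and $\Phi_\kappa Qc_\alpha^\dagger Q\Psi_\kappa=O(x^2)$. To the same accuracy, then,
\[
\Phi_\kappa c_\alpha^\dagger\Psi_\kappa=-\Phi_\kappa P(c_\alpha^\dagger X_1+X_2c_\alpha^\dagger)P\Psi_\kappa .
\]
By (A), only the terms which conserve the fermion number of $H_I$ survive. The same steps apply to $c_\alpha$, and we obtain
\begin{align}
\Phi_\kappa c_\alpha^\dagger\Psi_\kappa&=\Phi_\kappa P\sum_{{\rm fast},\,\epsilon_k>0}\sum_\beta V_k\theta_k\,b_{k\beta}^\dagger\,\cG_{\beta\alpha}(\epsilon_k)\Psi_\kappa+O(\sqrt w+x^2),\nonumber\\
\Phi_\kappa c_\alpha\Psi_\kappa&=\Phi_\kappa P\sum_{{\rm fast},\,\epsilon_k<0}\sum_\beta V_k\theta_k\,b_{k\beta}^\dagger\,\cG_{\alpha\beta}(\epsilon_k)\Psi_\kappa+O(\sqrt w+x^2).
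\label{output}
\end{align}

Let $N_f$ count the fast excitations. For any vectors $\xi_j$ labeled by the fast modes,
\begin{equation}
\Big\|\sum_jb_j^\dagger\xi_j\Big\|^2\le\sum_j\langle\xi_j|N_f+1|\xi_j\rangle .
\label{number}
\end{equation}
To see this, take the overlap with a unit vector $\eta$, and apply the Schwarz inequality with $\sum_j\|(N_f+1)^{-1/2}b_j\eta\|^2\le1$. Fast excitations are rare: $N_f\le H_L/(Lw)$, so that $\langle\Psi_\kappa|N_f|\Psi_\kappa\rangle\le CM/L$.

We add the squared norms of the vectors (\ref{output}) and average over $\alpha$. By (\ref{factor}) the left hand sides give
\[
\mathcal I=\int_{|\Omega|\le E}d\Omega\,e^{2\kappa h(|\Omega|)}\rho(\Omega).
\]
On the right hand sides $\cG$ commutes with $N_f$, and (\ref{number}) and (B) give
\begin{equation}
\sqrt{\mathcal I}\le e^{C\kappa x^2}\sqrt{a\,x^2(1+CM/L)}+C(\sqrt w+x^2).
\end{equation}
We may now pass to the continuous bath. As $e^{2\kappa h}-1$ is continuous and vanishes beyond $2\Lambda<E$, (\ref{selfcon}) implies $wM\le\mathcal I+w$. Therefore
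\begin{equation}
\sqrt M\le e^{C\kappa wM}\sqrt{aM(1+CM/L)}+C_0+C\sqrt w\,M ,
\label{closure}
\end{equation}
where $C_0\ge1$ and $C$ do not depend on $L$.

Set $\sqrt{M_*}=4C_0/(1-\sqrt a)$. Choose $L$ large, and then $c$ and $w$ small. We can arrange that for $\kappa\le c/w$ and $M\le M_*$, the requirements for (\ref{lemma}) and $\kappa Lw\le1$ are met, and
\[
e^{C\kappa wM}\sqrt{a(1+CM/L)}\le\tfrac12(1+\sqrt a),\qquad C\sqrt w\,M\le\tfrac12C_0 .
\]
Then (\ref{closure}) shows that $M\le M_*$ implies $\sqrt M\le\frac34\sqrt{M_*}$. But $M(\kappa)$ is continuous and starts from 1, so it cannot reach $M_*$ for $\kappa\le c/w$.

This proves the first bound in (\ref{main}). The second follows from (\ref{factor}) and (\ref{lemma}), which give $\|\Phi_\kappa O\Psi_\kappa\|\le C\|O\|$ at $\kappa=c/w$.

\subsubsection{The coefficient $K$}

Define the low energy moments of the order parameter by
\begin{equation}
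I_n=\int_0^\Lambda d\epsilon\,\epsilon^nD(\epsilon),\qquad K=2I_1 .
\end{equation}
From (\ref{main}), $I_n\le C_nw^n$. To show that $K$ is not much smaller than $w$, and to evaluate it, we now use condition (C). It implies $\|[H_L,f_\alpha]\|=o(\sqrt w)$.

Let $T=H_I^{-1}QVP$. For $R=(Q+T)P_<$ we have
\[
H_0R-RH=\left(-QVQ+H_I^{-1}Q[H_L,V]P-TV\right)P_<=o(\sqrt w).
\]
The adjoint of (\ref{sylvester}) then gives
\begin{equation}
QP_<=-TP_<+o(\sqrt w).
\label{SW}
\end{equation}
This leads to the projected fermion and the Kondo coupling of Ref.~\cite{moeller},
\begin{equation}
B_\beta=\sum_\alpha\cG_{\beta\alpha}(0)f_\alpha,\qquad
W=-PVT=\sum_\beta f_\beta^\dagger B_\beta-w\sum_\alpha Pc_\alpha^\dagger H_I^{-1}c_\alpha P .
\end{equation}
Indeed, inserting (\ref{SW}) and its adjoint on the two sides of $c_\beta$ gives $P_<c_\beta\Psi=P_<B_\beta\Psi+o(\sqrt w)$. The last projector can be dropped, because $\|(H-e_0)B_\beta\Psi\|=\|[H,B_\beta]\Psi\|=o(\sqrt w)$. Thus
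\begin{equation}
P_<c_\beta\Psi=B_\beta\Psi+o(\sqrt w),\qquad P_<c_\beta^\dagger\Psi=B_\beta^\dagger\Psi+o(\sqrt w).
\label{cB}
\end{equation}

The order parameter is treated in the same way. Let $\hat O=POP$. Each term of $O-\hat O$ contains a factor $Q$, so by (\ref{factor}) and (\ref{lemma}) the replacement of $O$ by $\hat O$ changes $I_n$ by $O(w^{n+1/2})$. Further, (\ref{SW}) gives
\[
P_<(H-e_0)\hat O\Psi=P_<[V,\hat O]\Psi=P_<[W,\hat O]\Psi+o(w).
\]
The parts of $\hat O\Psi$ and $[W,\hat O]\Psi$ above the energy $\Lambda$ are $O(\sqrt w)$ and $o(w)$ respectively, as is again seen by commuting with $H$. Therefore
\begin{equation}
K=\langle[\hat O,[W,\hat O]]\rangle+o(w),\qquad
I_2=\|[W,\hat O]\Psi\|^2+o(w^2).
\label{moments}
\end{equation}
Since $I_2^2\le I_1I_3$ and $I_3\le Cw^3$, we have $K\ge cw$ whenever $\|[W,\hat O]\Psi\|\ge cw$.

Self-consistency prevents the local moment from being conserved. By (\ref{cB}) and (C), the total weight of the band is
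\begin{equation}
Nw+o(w)=\sum_\beta\langle\{B_\beta,B_\beta^\dagger\}\rangle
=w\sum_{\alpha\beta}\langle\cG_{\beta\alpha}\cG_{\alpha\beta}\rangle
+\sum_{\alpha\beta\gamma}\langle f_\gamma^\dagger f_\alpha[\cG_{\gamma\beta},\cG_{\beta\alpha}]\rangle ,
\label{norm}
\end{equation}
where $\cG$ is evaluated at $\epsilon=0$. The first term on the right is at most $Naw$. Suppose that symmetry makes the last term of $W$ a multiple of $P$, as it does for the doublet. The second term on the right of (\ref{norm}) then equals $w^{-1}\sum_{\alpha\beta}\langle[W,\cG_{\beta\alpha}]f_\beta^\dagger f_\alpha\rangle$, because the normal ordered quartic terms cancel in pairs. Hence
\[
\sum_{\alpha\beta}\|[W,\cG_{\alpha\beta}]\Psi\|\ge N(1-a)w-o(w).
\]
In every such model, $K\ge cw$ for at least one Hermitian component of $\cG$, and for any order parameter whose projection is a fixed nonzero multiple of it.

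For the doublet (\ref{doublet}) we can be explicit. Define
\[
s^\ell=w^{-1}f^\dagger\sigma^\ell f,\qquad y_z=-\langle\Sigma^zs^z\rangle,\qquad y_\perp=-\langle\Sigma^xs^x+\Sigma^ys^y\rangle .
\]
Then (\ref{norm}) and (\ref{moments}) become
\begin{equation}
2j_\perp(j_\perp y_z+j_zy_\perp)=1-a_0+o(1),
\label{first}
\end{equation}
\begin{equation}
K=4m^2wj_\perp y_\perp+o(w),\qquad I_2=16m^2w^2j_\perp^2\,p+o(w^2).
\label{Ky}
\end{equation}
Here $p$ is the probability that $\Sigma^zs^z=-1$. We have $y_z\le p$ and $|y_\perp|\le2p$, while $j_\perp,|j_z|<1$ by (B). So (\ref{first}) requires $j_\perp p\ge(1-a)/6-o(1)$. It follows that $I_2\ge cw^2$, and
\begin{equation}
cw\le K\le Cw .
\label{Kbounds}
\end{equation}

A second relation between $y_z$ and $y_\perp$ comes from the equations of motion of the bath,
\[
f_{k\beta}\Psi=-V_k(H-e_0+\epsilon_k)^{-1}c_\beta\Psi\quad(\epsilon_k>0),\qquad
f_{k\beta}^\dagger\Psi=V_k(H-e_0-\epsilon_k)^{-1}c_\beta^\dagger\Psi\quad(\epsilon_k<0).
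\]
Insert these and (\ref{cB}) in $\sum_\beta\langle f_\beta^\dagger B_\beta\rangle=-w(j_zy_z+j_\perp y_\perp)$. For $\epsilon_k<0$ the two factors are first anticommuted, which produces no extra term as $\sum_\beta\cG_{\beta\beta}=0$. Using (\ref{selfcon}) and particle-hole symmetry, we find
\begin{equation}
w(j_zy_z+j_\perp y_\perp)=E_{qp}+o(w),\qquad
E_{qp}=4\int_0^{E_c}\!\!\int_0^{E_c}d\Omega\,d\Omega'\,\frac{\rho(\Omega)\rho(\Omega')}{\Omega+\Omega'} .
\label{second}
\end{equation}
The singular denominator causes no difficulty in the continuum limit: as $\rho$ is bounded, levels with $|\epsilon_k|<\epsilon$ contribute at most $C\sqrt{\epsilon}$. The quantity $-E_{qp}=2\int(d\omega/2\pi)\,G_L^2(i\omega)$ is the usual kinetic energy, evaluated with the part $G_L$ of the Green's function which comes from inside the gap.

Eliminating $y_z$ between (\ref{first}) and (\ref{second}) gives the exact relation
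\begin{equation}
(j_z^2-j_\perp^2)\,K=2m^2\left[j_z(1-a_0)\,w-2j_\perp^2E_{qp}\right]+o(w).
\label{Kexact}
\end{equation}
In the Hubbard model $j_z=j_\perp=j=\sqrt{a_0/3}$, and a rotationally invariant ground state has $y_\perp=2y_z$. The same equations then give
\begin{equation}
K=\frac83m^2E_{qp}+o(w)=\frac{4m^2(1-a_0)}{\sqrt{3a_0}}\,w+o(w).
\label{KHubbard}
\end{equation}
The estimate $a_0\approx0.46$ corresponds to $K\approx1.8\,m^2\Gamma$.

Notice that (B) was not used in deriving (\ref{first}) and (\ref{second}). For the Hubbard model with antiferromagnetic $j>0$, they combine to give $1-a_0=2jE_{qp}/w+o(1)$. If the band has a mean value of $|\Omega|$ of order $w$, Jensen's inequality gives $E_{qp}\ge cw$. Then $a_0$ is bounded below 1, and (B) holds by continuity for small enough $\Lambda$. So in this model (B) is implied by the scaling hypothesis of Ref.~\cite{moeller}.

\subsection{$J\neq0$}
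\label{Jnonzero}

We now combine these results with (\ref{weiss}), for the doublet models. Let
\[
X_h=\int_\Lambda^\infty d\epsilon\,\frac{2D(\epsilon)}{\epsilon}\le\frac{2\|O\|^2}{\Lambda}
\]
be the static response of the high energy states. For $w\le\omega\le\Lambda/2$, the bounds $I_3\le Cw^3$ and (\ref{Kbounds}) give
\begin{equation}
\chi_{\rm loc}(i\omega)=\frac K{\omega^2}\left[1+O\!\left(\frac{w^2}{\omega^2}\right)\right]+X_h\left[1+O\!\left(\frac{\omega^2}{\Lambda^2}\right)\right].
\label{chiloc}
\end{equation}
The transition occurs at $J_c=1/\chi_{\rm loc}(0)$, and $r=J_c-J$. The Schwarz inequality gives $\chi_{\rm loc}(0)\ge4I_0^2/K$, and $I_0=m^2+o(1)$. Hence
\begin{equation}
J_c\le\frac K{4m^4}\,[1+o(1)]\le Cw .
\label{Jc}
\end{equation}
Equations (\ref{weiss}), (\ref{chiloc}) and (\ref{Jc}) establish (\ref{window}) for all $0\le J\le J_c$.

We turn to real frequencies and $r\gg w$, which by (\ref{Jc}) requires $J<0$. Take $C_1w\le|J|\le1$ with $C_1$ large, and define
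\[
\Omega_0^2=\frac{K|J|}{1+|J|X_h} .
\]
Then $\Omega_0^2$ is of order $w|J|$, so $w\ll\Omega_0\ll\Lambda$. Let $F(u)$ be the function $\chi_{\rm loc}$ of $u=\Omega^2$, with the range $\Omega_0/2<\epsilon\le\Lambda$ removed from its spectral integral. By (\ref{main}),
\begin{equation}
|\chi_{\rm loc}-F(u)|\le\frac{CKe^{-c\Omega_0/w}}{|{\rm Im}\,u|}.
\label{removed}
\end{equation}

The function $F$ is analytic in the disk $|u-\Omega_0^2|\le\Omega_0^2/2$, and is real on the real axis. Expanding as in (\ref{chiloc}), we find in this disk
\begin{equation}
F(u)+\frac1{|J|}=\frac K{\Omega_0^2}\left[1-\frac{\Omega_0^2}u+O\!\left(\frac w{|J|}\right)\right].
\end{equation}
There is therefore a real zero at $u=\Omega_r^2=\Omega_0^2[1+O(w/|J|)]$. Cauchy's estimates give $F'(\Omega_r^2)=K\Omega_0^{-4}[1+O(w/|J|)]$, and $F''=O(K\Omega_0^{-6})$ nearby. Since $r=|J|+O(w)$,
\begin{equation}
\Omega_r^2=\frac{Kr}{1+rX_h}\left[1+O\!\left(\frac\Gamma r\right)\right].
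\label{mode}
\end{equation}

Finally, (\ref{weiss}) can be written as $\chi-1/|J|=-J^{-2}(\chi_{\rm loc}+1/|J|)^{-1}$. Put $\Omega^2=\Omega_r^2(1+\zeta)$ and use (\ref{removed}). As long as the two error terms below are small,
\begin{equation}
\chi(\Omega)-\frac1{|J|}=\frac{\mathcal Z}{\Omega_r^2-\Omega^2}
\left[1+O(|\zeta|)+O\!\left(\frac{e^{-c\Omega_r/\Gamma}}{({\rm Im}\,\zeta)^2}\right)\right],
\label{pole}
\end{equation}
with $\mathcal Z=K(1+rX_h)^{-2}[1+O(\Gamma/r)]$.

This is result (iii). The mode frequency varies as $r^{1/2}$ for $\Gamma\ll r\ll\Lambda$, and the response is that of an undamped oscillator down to an exponentially small distance from the real axis. The damping term of (\ref{hertzform}) would have moved the pole off the axis by $\gamma K/2$. That term therefore cannot be continued into the window, whatever its value below $\Gamma$.

Two further consequences qualify the picture of Ref.~\cite{sg}. First, the mode frequency (\ref{mode}) levels off near $\sqrt{K/X_h}$. Above this scale (\ref{chiloc}) is dominated by the constant $X_h$, which is insensitive to the transition, so the mode does not continue into a second range with $z\nu=1/2$. Second, for $0\le J\le J_c$ and $\Gamma\ll\omega\ll\Lambda$,
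\[
\frac{\chi(i\omega)}{\chi_{\rm loc}(i\omega)}=1+O\!\left(\frac{\Gamma^2}{\omega^2}\right)+O\!\left(\frac\Gamma\Lambda\right).
\]
The ordering channel is thus hardly enhanced over the local response in the window. The exponent $z\nu=1/2$ describes the frequency dependence correctly, but it does not by itself imply long-ranged spatial correlations at these energies.

\section{Conclusions}
\label{conc}

We have examined heavy metals which lie close to a stable Mott insulator with a local moment, in infinite dimensions. For any local interaction, a small weight $w$ in the gap is forced by self-consistency into a band of width $\Gamma=tw$, with exponential tails up to a fixed energy $\Lambda$. The same exponential bound holds for every local order parameter. The proof makes no use of a scaling ansatz, or of the skeleton expansion on which the objection of Ref.~\cite{kehrein} was based.

For the model of Sachdev and Georges, and for the Hubbard model, this establishes the $z\nu=1/2$ regime between $\Gamma$ and $\sqrt{\Gamma\Lambda}$ under conditions (A)--(C). The connection they conjectured between this regime and the quasiparticle band takes the quantitative forms (\ref{Kexact}) and (\ref{KHubbard}). The mode in this regime is also far sharper than their effective action implies.

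Several questions remain outside our analysis. We have assumed conditions (A)--(C) rather than constructed solutions which obey them. We have not rederived the Fermi liquid damping below $\Gamma$. The local results hold for either choice of hopping, but the uniform susceptibility was obtained only for independent $t_{1ij}$ and $t_{2ij}$. Lastly, everything here refers to zero temperature and a semicircular density of states. In finite dimensions the insulator has its own low energy spin dynamics, condition (A) does not apply, and the conjecture remains open.

\end{document}
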